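# Qubit Models of Black Hole Evaporation at the Threshold of Unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathur's theorem states that small corrections to Hawking pair creation cannot stop the growth of entanglement. We sharpen it in Avery's general class of qubit models. A correction of operator norm $\varepsilon$ reduces the entanglement produced per emission by at most $2.44\,\varepsilon^2$, and an explicit model achieves $2\varepsilon^2$ at leading order. For pairs of $d$-level systems, our bound becomes exact as $d$ grows. We also prove a converse. There is a critical correction $\varepsilon_*$, between $0.57$ and $0.589$, below which unitary evaporation is impossible and above which it can be arranged with vanishing error. Finally, we find the exact optimal fidelity for recovering the entire initial state, for corrections of any size.

## 1. Introduction

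In Hawking's calculation [1], the entanglement between a black hole and its radiation grows throughout the evaporation. Unitarity requires it to turn over and return to zero [2]. Mathur [3] proved that small corrections to pair creation cannot reconcile the two. His argument underlies the firewall paradox [4], and it has been extended to effective descriptions of the horizon [5] and studied at finite correction strength in a restricted family of models [6].

Avery [7] extended the theorem to arbitrary deformations. He describes each emission by an isometry $C_i$, and shows that if $C_i$ is within a small $\varepsilon$ of the Hawking isometry in operator norm, then the radiation entropy obeys

$$\Delta S_i\ \ge\ \log 2+9\varepsilon\log\varepsilon .$$

His full bound permits a turnover at $\varepsilon\approx0.02$, while his interpolating model becomes unitary only at $\varepsilon=\sqrt2$. This leaves open how large a "large" correction must be.

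General entropy inequalities narrow the gap. The fidelity continuity bound of Tan and Tan [8] gives a deficit linear in $\varepsilon$. The strongest estimate we know of follows from the quantum Fano inequality [9, 10]. It has the form of the hashing bound [11], and also of the sharp continuity bound for conditional entropy proved by Berta et al. [12]. We review it in Section 4. Table 1 compares these bounds with ours.

| Bound | Deficit $\log 2-\Delta S_i$ at small $\varepsilon$ | Turnover excluded for $\varepsilon$ below |
|---|---|---|
| Avery [7] | $9\varepsilon\log(1/\varepsilon)$ | $0.02$ |
| From continuity in fidelity [8] | $2.63\,\varepsilon$ | $0.26$ |
| From the Fano inequality [9, 10] | $\varepsilon^2\log(1/\varepsilon^2)$ | $0.446$ |
| This paper | $2.44\,\varepsilon^2$ | $0.57$ |

*Table 1. Upper bounds on the deficit. The model of Section 3.3 has deficit $2\varepsilon^2$ at leading order and turns over at $\varepsilon=0.589$.*

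The Fano bound is the best possible if one knows only the probability that the new pair is excited. Our first goal is to go beyond it. The operator norm controls the pair for *every* state of the hole, and this lets us keep the excitation of the horizon as a coherent qubit instead of measuring it. The logarithm then disappears. Quadratic estimates for nearly constant channels have appeared in another problem, the comparison of channel capacities [13]. Here we obtain a nearly optimal constant that is independent of the size of the hole.

Our second goal is a converse. We show that the optimal deficit for a single emission determines how much matter can be evaporated unitarily. We do not find this deficit exactly for qubits in general, but we do when the entanglement spectrum is flat.

Section 2 sets up the models, and Section 3 gives examples that limit any possible bound. Section 4 proves the new bound and Section 5 the converse. Section 6 shows that a one-parameter family of models is exactly optimal for two problems. We conclude in Section 7.

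## 2. The General Model

### 2.1 Pair Creation

We use the framework of [7]. The hole starts as $n$ hatted qubits in a pure state and evolves for $n$ steps. Each step adds a qubit $b$ to the hole $B$ and a qubit $r$ to the radiation. Arbitrary unitaries may act on the hole alone, or on the radiation alone, between steps.

It is useful to let $b$ and $r$ have any dimension $d\ge2$. We write

$$m=d^2-1$$

for the number of excited pair states. The qubit models have $d=2$ and $m=3$.

The Hawking pair is $|\varphi_1\rangle=d^{-1/2}\sum_j|\hat\jmath\rangle|j\rangle$. We complete it to an orthonormal basis $|\varphi_j\rangle=(\sigma_j\otimes I)|\varphi_1\rangle$, where the $\sigma_j$ are the generalized Pauli unitaries on $b$ and $\sigma_1=I$. A creation step is an isometry

$$C=\sum_{j=1}^{d^2}|\varphi_j\rangle\otimes\hat P_j,\qquad \sum_j\hat P_j^\dagger\hat P_j=I, \tag{2.1}$$

with the $\hat P_j$ acting on $B$. The Hawking model is $C^H=|\varphi_1\rangle\otimes I$.

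The hole and the radiation are jointly pure. If $\rho$ is the state of the hole before a step, the radiation entropy therefore changes by

$$\Delta S=S(\rho')-S(\rho),\qquad \rho'=\operatorname{tr}_r C\rho C^\dagger . \tag{2.2}$$

Logarithms are natural, and $h$ denotes the binary entropy.

### 2.2 The Size of a Correction

We call $C$ *$p$-smooth* if

$$\hat P_1^\dagger\hat P_1\ge(1-p)I. \tag{2.3}$$

This says that the pair is excited with probability at most $p$, whatever the state of the hole. Throughout we write

$$c=\cos\theta=\sqrt{1-p},\qquad s=\sin\theta=\sqrt p,\qquad \varepsilon=2\sin\tfrac\theta2, \tag{2.4}$$

so that $p=\varepsilon^2-\varepsilon^4/4$.

Smoothness is equivalent to Avery's condition, up to an internal unitary. To see this, use

$$(C-C^H)^\dagger(C-C^H)=2-\hat P_1-\hat P_1^\dagger .$$

If $\|C-C^H\|\le\varepsilon$, then $\|\hat P_1\psi\|\ge\operatorname{Re}\langle\psi|\hat P_1|\psi\rangle\ge c$ for every unit vector $\psi$, which is (2.3). Conversely, suppose (2.3) holds and write $\hat P_1=\hat U|\hat P_1|$. Then $\|\hat U^\dagger C-C^H\|\le\varepsilon$, and $\hat U$ changes no entropy.

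The optimal constant in Mathur's theorem is thus

$$k(p)=\sup\,(\log d-\Delta S), \tag{2.5}$$

where the supremum runs over all finite-dimensional $B$, all $p$-smooth $C$, and all $\rho$. Any $B$ can be enlarged to a register of qubits by letting $C$ act as $C^H$ on the added states. The function $k$ is nondecreasing, and $k\le2\log d$ because $\Delta S\ge-\log d$.

## 3. Examples

### 3.1 A Model That Is Smooth Only on Average

Let $B$ have basis $|j\rangle$, $j=1,\dots,d^2$, and take $\hat P_j=|1\rangle\langle j|$. Up to the choice of pair basis, this is the model of Giddings [14] at the unitary end of Avery's interpolation.

In the state $\rho=\operatorname{diag}(1-p,\,p/m,\dots,p/m)$, the pair is excited with probability $p$. Since $\rho'=|1\rangle\langle1|\otimes I_b/d$, we have

$$\Delta S=\log d-h(p)-p\log m. \tag{3.1}$$

This model is not $p$-smooth, because some states of the hole excite the pair with certainty.

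### 3.2 The Swap Model

Create a Hawking pair, and then exchange $r$ with a $d$-level subsystem $q$ of the hole. Call this isometry $C^S$. It emits the state of $q$ and leaves $qb$ in a fixed maximally entangled state. Swaps of this kind are used in the model of Osuga and Page [15].

Direct contraction gives $C^{H\dagger}C^S=I/d$, so $C^S$ is $p$-smooth with $p=m/d^2$. It attains $\Delta S=-\log d$ when $q$ is maximally mixed. Hence $k=2\log d$ for $p\ge m/d^2$. Unless stated otherwise, we assume from now on that $0<p<m/d^2$. For qubits this is the range $0<\varepsilon<1$.

### 3.3 A Cloning Model

The operator $Q=(dC^S-C^H)/\sqrt m$ satisfies $Q^\dagger Q=I$ and $C^{H\dagger}Q=0$. Therefore

$$C_\theta=c\,C^H+s\,Q \tag{3.2}$$

is an isometry with $\hat P_1=cI$. It is the asymmetric universal cloner [16], and it interpolates between $C^H$ and $C^S$.

Let $q$ be maximally entangled with a system $q'$, and write $\Phi$ for the maximally entangled state. The output is

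$$\Big(c-\frac{s}{\sqrt m}\Big)|\Phi\rangle_{q'q}|\Phi\rangle_{br}+\frac{ds}{\sqrt m}\,|\Phi\rangle_{q'r}|\Phi\rangle_{qb}.$$

The first product is maximally entangled across the cut $q'r\,|\,qb$, and the second is one of its $d^2$ Schmidt terms. The Schmidt coefficients of the output are thus $x_+/d$, once, and $x_-/d$, $m$ times, where

$$x_+=c+\sqrt m\,s,\qquad x_-=c-s/\sqrt m. \tag{3.3}$$

Setting $F=x_+^2/d^2$, we obtain

$$k(p)\ \ge\ k_-(p)\equiv2\log d-h(F)-(1-F)\log m. \tag{3.4}$$

Expanding about $F=1/d^2$ gives $k_-(p)=2p+O(p^{3/2})$. For qubits, $F=\sin^2(\theta+\pi/6)$.

### 3.4 A Ladder Model

For large $d$ one can do better, by adapting the idea of entanglement embezzlement [17]. Let $B$ have a basis of words $|j_1\cdots j_l\rangle$ of length $0\le l\le L$, with letters in $\{2,\dots,d^2\}$. Let $C$ act as $C^H$ on the empty word, and otherwise as

$$C|j_1\cdots j_l\rangle=c\,|\varphi_1\rangle|j_1\cdots j_l\rangle+s\,|\varphi_{j_1}\rangle|j_2\cdots j_l\rangle .$$

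This is a $p$-smooth isometry.

Let $\pi_l$ be maximally mixed on words of length $l$, and take $\rho=L^{-1}\sum_{l=1}^L\pi_l$. Its entropy is $\log L+\frac12(L+1)\log m$. After the step, the state of $B$ alone is

$$(1-p)\rho+\frac pL\sum_{l=0}^{L-1}\pi_l .$$

The mean length has dropped by $p$, so the entropy of this state is at most $\log(L+1)+\big[\frac12(L+1)-p\big]\log m$. Including $b$ adds at most $\log d$. Letting $L\to\infty$, we find

$$k(p)\ \ge\ p\log m. \tag{3.5}$$

## 4. Review and Sharpening of Mathur's Argument

The proofs in [3, 7] use strong subadditivity to obtain $\Delta S\ge S(b)-S(br)$, and then estimate the state of the pair. We start instead from the relative entropy $D(\omega\|\Sigma)=\operatorname{tr}\omega(\log\omega-\log\Sigma)$. It cannot increase under a quantum operation, and it is convex in $\Sigma$ [18]. Define

$$\omega=C\rho C^\dagger,\qquad \Sigma=\rho'\otimes I_r/d .$$

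Since $S(\omega)=S(\rho)$ and $\operatorname{tr}_r|\varphi_1\rangle\langle\varphi_1|=I_b/d$, we have

$$D(\omega\|\Sigma)=\Delta S+\log d,\qquad \operatorname{tr}\big[\Sigma\,(|\varphi_1\rangle\langle\varphi_1|\otimes I)\big]=\frac1{d^2}. \tag{4.1}$$

Now measure whether the pair is in $|\varphi_1\rangle$. This happens with probability at least $1-p$ in $\omega$, and with probability $1/d^2$ in $\Sigma$. Monotonicity of $D$ gives the Fano bound (cf. [10]),

$$\Delta S\ \ge\ \log d-h(p)-p\log m. \tag{4.2}$$

For qubits the right side vanishes at $p\approx0.189$, or $\varepsilon\approx0.446$. By (3.1), no argument that uses only the excitation probability in the state $\rho$ can improve on (4.2).

We claim that smoothness gives more. Define

$$|v\rangle=\begin{pmatrix}c\\ s\end{pmatrix},\qquad M(z)=\begin{pmatrix}1&z\\ z&m\end{pmatrix},\qquad k_+(p)=\sup_{|z|<\sqrt m}\langle v|\log M(z)|v\rangle .$$

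**Claim 1.** *If (2.3) holds on the support of $\rho$, then*

$$\Delta S\ \ge\ \log d-k_+(p), \tag{4.3}$$

*and*

$$k_+(p)\ \le\ \kappa_d\,p,\qquad \kappa_d=\log m+\frac{\log^2m}{m-1-\log m}. \tag{4.4}$$

The hypothesis has a direct meaning. A measurement on the earlier radiation can prepare any vector in the support of $\rho$. We are asking that the horizon be smooth whatever the result of such a measurement.

### 4.1 Reduction to a Single Qubit

Choose an orthonormal basis $|a\rangle$ of the support of $\rho$ that diagonalizes the compression of $\hat P_1^\dagger\hat P_1$ to that support. Call the eigenvalues $\cos^2\theta_a$, so that $0\le\theta_a\le\theta$. Split $C|a\rangle$ into its components along and orthogonal to $|\varphi_1\rangle\otimes B$:

$$C|a\rangle=\cos\theta_a\,|0,a\rangle+\sin\theta_a\,|1,a\rangle .$$

The unit vectors $|0,a\rangle$ are mutually orthogonal by the choice of basis. The $|1,a\rangle$ are then mutually orthogonal because $C$ is an isometry. When $\theta_a=0$, we take $|1,a\rangle$ to be any further orthonormal vector orthogonal to $|\varphi_1\rangle\otimes B$. We thus have one plane for each $a$, and the planes are mutually orthogonal.

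Measure which plane the system occupies, with one extra outcome for the remaining space. The blocks of $\omega$ are $w_a|v_a\rangle\langle v_a|$, where $w_a=\langle a|\rho|a\rangle$ and $v_a=(\cos\theta_a,\sin\theta_a)$. The extra outcome has no weight in $\omega$. Let $\Sigma_a$ be the corresponding $2\times2$ blocks of $\Sigma$. From (4.1),

$$\Delta S+\log d\ \ge\ \sum_aD\big(w_a|v_a\rangle\langle v_a|\,\big\|\,\Sigma_a\big),\qquad \sum_a(\Sigma_a)_{00}\le\frac1{d^2}. \tag{4.5}$$

Next we align the $v_a$ with $v$. Let $\Sigma_a$ have eigenvalues $\mu_+\ge\mu_-$. Let $e$ be its top eigenvector, and write $|e_0|=\cos\phi$ with $0\le\phi\le\pi/2$. Then

$$|\langle v_a|e\rangle|\le\cos(\phi-\theta_a).$$

Define

$$\phi'=\min\{\pi/2,\ \phi+\theta-\theta_a\}.$$

In both cases $\phi'\ge\phi$ and $|\phi'-\theta|\le|\phi-\theta_a|$. Let $\Sigma_a'$ have the same eigenvalues as $\Sigma_a$, with top eigenvector $(\cos\phi',\sin\phi')$. The first inequality gives $(\Sigma'_a)_{00}\le(\Sigma_a)_{00}$. The second shows that $v$ overlaps the new top eigenvector at least as much as $v_a$ overlapped the old one.

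For a squared overlap $o$, the $a$th term in (4.5) equals

$$w_a\big[\log w_a-o\log\mu_+-(1-o)\log\mu_-\big],$$

which is nonincreasing in $o$. So both inequalities in (4.5) survive the replacement $v_a\to v$, $\Sigma_a\to\Sigma_a'$.

Finally, discard the label $a$, and send the extra outcome to $|1\rangle$. Every block of the first state is now proportional to $|v\rangle\langle v|$, so that state becomes *pure*. Monotonicity gives

$$\Delta S+\log d\ \ge\ D\big(|v\rangle\langle v|\,\big\|\,\varsigma\big) \tag{4.6}$$

for a qubit density matrix $\varsigma$ with $\varsigma_{00}\le1/d^2$.

By convexity, the right side does not increase if we mix $\varsigma$ with $|v\rangle\langle v|$, or average it with its complex conjugate. Since $c^2>1/d^2$, we may therefore take $\varsigma$ real with $\varsigma_{00}=1/d^2$. It is nonsingular, since the relative entropy is finite and $\varsigma\ne|v\rangle\langle v|$. Thus $\varsigma=M(z)/d^2$ for some $|z|<\sqrt m$, and (4.6) gives (4.3).

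Dephasing the qubit in (4.6) returns (4.2). The new bound is therefore never weaker than the Fano bound.

### 4.2 Removing the Logarithm

To prove (4.4), define

$$f(y)=\frac{(y-1)\log y}{y-1-\log y},\qquad f(1)=2,$$

so that $\kappa_d=f(m)$. For real $X,Z$ and positive $y\neq1$, expanding the square verifies that

$$(y-1)(X-Z)^2+f(y)Z^2-X^2\log y=(y-1-\log y)\Big(X-\frac{(y-1)Z}{y-1-\log y}\Big)^2 .$$

The left side is therefore nonnegative, as it also is at $y=1$.

Let $y$ be an eigenvalue of $M=M(z)$. Let $X$ and $Z$ be the components of $|v\rangle$ and $s|1\rangle$ along its eigenvector, so that $X-Z$ is the component of $c|0\rangle$. Summing over the two eigenvalues gives

$$\langle v|\log M|v\rangle\ \le\ c^2\langle0|M-I|0\rangle+s^2\langle1|f(M)|1\rangle . \tag{4.7}$$

The first term on the right vanishes.

For the second term, we show that $f$ is concave. Cauchy's formula, with the contour wrapped around the negative axis, gives the classical representation

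$$u(y)\equiv\frac1{f(y)}=\frac1{\log y}-\frac1{y-1}=\int_0^\infty\frac{dt}{(y+t)(\pi^2+\log^2t)} .$$

The Cauchy–Schwarz inequality then gives $uu''\ge2u'^2$, which is the statement $f''\le0$. Jensen's inequality now yields $\langle1|f(M)|1\rangle\le f(M_{11})=f(m)$. This completes the proof of Claim 1.

### 4.3 Consequences

For qubits, $\kappa_2=2\log3/(2-\log3)<2.44$ and $p\le\varepsilon^2$. Hence

$$\|C_i-C^H\|\le\varepsilon\quad\Longrightarrow\quad\Delta S_i\ \ge\ \log2-2.44\,\varepsilon^2. \tag{4.8}$$

This also holds for $\varepsilon\ge1$, where it is trivial. By (3.4), the constant $2.44$ cannot be replaced by anything below $2$.

For general $d$, combining (3.5) with Claim 1 gives

$$\log m\ \le\ \frac{k(p)}p\ \le\ \log m+\frac{\log^2m}{m-1-\log m}. \tag{4.9}$$

So $k(p)=p\log(d^2-1)$ up to a relative error $O(d^{-2}\log d)$, uniformly in $p$. The entire term $h(p)$ in the Fano bound is absent.

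Returning to qubits, let $p_*=\inf\{p:k(p)>\log2\}$, and let $\varepsilon_*$ be the corresponding norm. Diagonalizing $M(z)$ gives

$$g(z)\equiv\langle v|\log M(z)|v\rangle=\frac12\log(3-z^2)+\frac{z\sin2\theta-\cos2\theta}{2\sqrt{1+z^2}}\,\log\frac{2+\sqrt{1+z^2}}{2-\sqrt{1+z^2}} .$$

This function is concave, because the logarithm is operator concave.

At $\varepsilon=0.57$ we have $\cos2\theta=0.40298$ and $\sin2\theta=0.91521$. At $z_0=\sqrt{8/5}$ one then finds $g(z_0)<0.6907$ and $|g'(z_0)|<0.0005$. Since $|z-z_0|<3$, the tangent line at $z_0$ gives $k_+<0.6922<\log2$.

At $\varepsilon=0.589$, the cloning model has $F=0.8113$ and $k_->0.694>\log2$. Therefore

$$0.57\le\varepsilon_*\le0.589,\qquad 0.298\le p_*\le0.317. \tag{4.10}$$

## 5. Requirements for Unitarity

A single step with $\Delta S<0$ does not make the evaporation unitary. That step may need a special state of the hole, and the rest of the evolution must keep supplying it. We now show that this can always be arranged. In this section $d=2$.

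Let the initial matter occupy $\ell$ of the $n$ hatted qubits, with the others in $|\hat0\rangle$, and suppose that $\ell/n\to\lambda$. Collapse of ordinary matter corresponds to $\lambda=0$, since its entropy is parametrically smaller than that of the hole [19].

Let $W$ be the total map from these $\ell$ qubits to the final state. We call a sequence of models *asymptotically unitary* if

$$\big\|\,W-|\hat\phi\rangle\otimes V\,\big\|\to0 \tag{5.1}$$

for some fixed hatted states $|\hat\phi\rangle$ and isometries $V$ into the radiation. This is an approximate form of the criterion in [7]. We allow a vanishing fraction of unrestricted steps, since the last stage of evaporation need not be semiclassical.

**Claim 2.**

*(a) If $k(p)<(1+\lambda)\log2$, then no sequence of models with all but $o(n)$ steps $p$-smooth is asymptotically unitary.*

*(b) If $k(p)>(1+\lambda)\log2$, then for large $n$ there are models with error at most $2/n$ in (5.1), and with $\|C_i-C^H\|\le\varepsilon$ in all but the last $O(\log n)$ steps.*

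*(c) If $k(p)\le\log2$ and $\ell=0$, then the least final radiation entropy among models with every step $p$-smooth is $n\,[\log2-k(p)]+o(n)$.*

For (a), maximally entangle the matter with a reference system. The hole then starts with entropy $\ell\log2$. A smooth step adds at least $\log2-k(p)$, and any other step adds at least $-\log2$. The final entropy of the hole is therefore at least

$$n\,[(1+\lambda)\log2-k(p)]-o(n).$$

On the other hand, (5.1) puts the $2n$ hatted qubits within trace distance $o(1)$ of a pure state. By Fannes' inequality [18] their entropy is $o(n)$, a contradiction. The same count gives the lower bound in (c).

For the constructions, fix $\gamma$ with $-\log2<\gamma<k(p)-\log2$. By Section 2.2, there is a creation step $C$ on some fixed number $w$ of qubits with $\|C-C^H\|\le\varepsilon$, and a state $\rho$ with

$$S(\rho)-S(\rho')>\gamma+3\eta$$

for some $\eta>0$. We use the two halves of Schumacher's compression theorem [18, 20], which hold for all large $N$:

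1. For some $\beta>0$ independent of $N$, there is a projector $\Pi'$ of rank at most $e^{N(S(\rho')+\eta)}$ with $\operatorname{tr}\rho'^{\otimes N}(I-\Pi')\le e^{-4\beta N}$.
2. Every projector $\Pi$ with $\operatorname{tr}\rho^{\otimes N}\Pi\ge1/2$ has rank at least $e^{N(S(\rho)-\eta)}$.

Define the positive operator

$$A=(C^{\otimes N})^\dagger(I-\Pi')\,C^{\otimes N}.$$

The first statement gives $\operatorname{tr}\rho^{\otimes N}A\le e^{-4\beta N}$. Let $\Pi$ project onto the eigenvalues of $A$ that are at most $e^{-2\beta N}$. Markov's inequality gives $\operatorname{tr}\rho^{\otimes N}\Pi\ge1-e^{-2\beta N}$, so the second statement applies to $\Pi$.

Set $a=\lfloor\log_2\operatorname{rank}\Pi\rfloor$ and $a'=\lceil\log_2\operatorname{rank}\Pi'\rceil$. Both are $O(N)$, and for large $N$,

$$(a-a')\log2\ \ge\ \gamma N,\qquad \big\|(I-\Pi')\,C^{\otimes N}\,\Pi\big\|\le e^{-\beta N}. \tag{5.2}$$

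The second estimate is an operator bound. It holds for every input in the range of $\Pi$, however that input is entangled with other systems.

We run the evaporation in rounds of $N=\lceil2\beta^{-1}\log n\rceil$ steps. We keep track of hatted qubits that are *blank*, meaning in the state $|\hat0\rangle$, and call the others *live*. A round has three parts:

1. Take $a$ live qubits, padding with blanks if fewer are available. Using $Nw-a$ further blanks, embed them unitarily in the range of $\Pi$.
2. Apply $C$ to each of the $N$ registers in turn.
3. Rotate the range of $\Pi'$ into $a'$ qubits, with the rest blank.

The very first unitary can be absorbed by conjugating the first creation step, which preserves its distance from $C^H$.

Define an ideal round by inserting $\Pi'$ before part 3. In the ideal evolution the blanks are exactly blank, and each round changes the number $L$ of live qubits by

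$$L\ \mapsto\ \max\{L-(a-a'),\ a'\}. \tag{5.3}$$

Each round adds $N$ hatted qubits, and $a'-a\le N$. So at least $n-\max\{\ell,a'\}$ blanks are available at the start of every round. This exceeds $Nw$ for large $n$, because $\lambda<1$ in both (b) and (c).

By (5.2), each ideal round differs from the actual round by at most $e^{-\beta N}$ on the states it receives. All the maps involved are contractions, so the total error is at most $ne^{-\beta N}\le1/n$.

For (b), choose $\gamma>\lambda\log2$ and perform $\lfloor(n-a')/N\rfloor$ rounds. By (5.2) and (5.3), only $a'$ live qubits remain. Between $a'$ and $a'+N$ steps are left. Use them to apply $C^S$ to each live qubit, and then to blanks.

The hole now ends in a fixed state, so the ideal map has the form $|\hat\phi\rangle\otimes V_0$. Since $W$ is an isometry, the singular values of $V_0$ are within $1/n$ of one. Replacing $V_0$ by the isometry in its polar decomposition proves (b).

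For (c), we have $\gamma<0$. Perform $\lfloor n/N\rfloor$ rounds and finish with Hawking steps. There are then at most $n|\gamma|/\log2+O(N)$ live qubits. Fannes' inequality gives a final entropy of at most $n|\gamma|+o(n)$. Letting $\gamma\to k(p)-\log2$ completes the proof.

In particular, $\varepsilon_*$ is the threshold for unitary evaporation of ordinary collapsing matter. Above it, the hole can return a finite fraction $k(p)/\log2-1$ of a qubit per emission, and no more.

## 6. An Optimal Interpolating Model

The cloning family (3.2) joins the Hawking model to a unitary one. We show that it solves two extremal problems exactly.

Both proofs use the operator $K=\sum_j\sigma_j\otimes\hat P_j$ on $b\otimes B$. Since $C=(K\otimes I_r)C^H$, we have

$$\rho'=K\,(I_b/d\otimes\rho)\,K^\dagger . \tag{6.1}$$

For a unit vector $\xi$, let $t_j=\|(I\otimes\hat P_j)\xi\|$. Then $\sum_jt_j^2=1$, and smoothness gives $t_1\ge c$. Hence

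$$\|K\xi\|\le\sum_jt_j\le t_1+\sqrt{m(1-t_1^2)} .$$

The last expression decreases for $t_1\ge1/d$, so

$$\|K\|\le x_+ . \tag{6.2}$$

### 6.1 Flat Entanglement Spectra

Hawking evolution produces a state $\rho$ that is proportional to a projector. For such states the optimal bound has a closed form.

**Claim 3.** *If $\rho$ is proportional to a projector and $C$ is $p$-smooth, then $\Delta S\ge\log d-k_-(p)$. The cloning model attains equality.*

Let $\rho=\Pi/N$, where $\Pi$ has rank $N$. Let $\langle\cdot\rangle$ denote the average over the $dN$ singular values $x$ of $K$ restricted to the range of $I\otimes\Pi$. By (6.1), the nonzero eigenvalues of $\rho'$ are $x^2/(dN)$. Thus

$$\langle x^2\rangle=1,\qquad \log d-\Delta S=\langle x^2\log x^2\rangle .$$

By (6.2), we have $x\le x_+$. The partial trace over $b$ does not increase the trace norm, so

$$dN\langle x\rangle\ \ge\ d\,\|\hat P_1\Pi\|_1\ \ge\ dNc .$$

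Let $q(x)=q_0+q_1x+q_2x^2$ agree with $x^2\log x^2$ in value and slope at $x_-$, and in value at $x_+$. Set $E(x)=x^2\log x^2-q(x)$. Since $E'''=4/x>0$, the interpolation remainder has the sign of $(x-x_-)^2(x-x_+)$. So $E\le0$ on $[0,x_+]$.

Moreover, $E'$ is strictly convex, and it vanishes at $x_-$ and at a point between $x_-$ and $x_+$. Hence $-q_1=E'(0)>0$. It follows that

$$\langle x^2\log x^2\rangle\ \le\ q_0+q_1c+q_2 .$$

Equality holds for the distribution with weight $1/d^2$ at $x_+$ and weight $m/d^2$ at $x_-$, which has mean $c$ and second moment one. This is the spectrum found in Section 3.3, so the right side equals $k_-(p)$.

### 6.2 Recovering the Entire Initial State

Take $d=2$, and let all $n$ initial qubits carry information. Avery, Chowdhury and Puhm [21] showed that unitarity then requires a correction at every step. We can find the exact trade-off.

**Claim 4.** *Suppose that step $i$ is $\sin^2\theta_i$-smooth, with $0\le\theta_i\le\pi/3$. Then the optimal entanglement fidelity for recovering the initial state from the radiation, over all such models and all decoders, is*

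$$F_{\max}=\prod_{i=1}^n\sin^2\!\Big(\theta_i+\frac\pi6\Big). \tag{6.3}$$

Maximally entangle the initial qubits with a reference, so that the largest eigenvalue of the hole's state is $2^{-n}$. By (6.1) and (6.2), which also hold at the endpoints, step $i$ multiplies the largest eigenvalue by at most

$$x_+^2/2=2\sin^2(\theta_i+\pi/6).$$

The final state $\tau$ of the reference and radiation has the same nonzero spectrum as the hole. So $\|\tau\|$ is at most the product in (6.3).

For a decoder $\mathcal D$, the entanglement fidelity is $\operatorname{tr}\tau E_{\mathcal D}$, where

$$E_{\mathcal D}=(\mathrm{id}\otimes\mathcal D^\dagger)(|\Phi\rangle\langle\Phi|).$$

This operator is positive, and its trace is $2^{-n}\operatorname{tr}\mathcal D(I)=1$. The fidelity is therefore at most $\|\tau\|$.

To attain the bound, apply $C_{\theta_i}$ to the $i$th initial qubit at step $i$, and use the identity as decoder. By Section 3.3, the qubits arrive independently with fidelities $\sin^2(\theta_i+\pi/6)$. This proves (6.3).

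The norm bound $\|K\|\le2$ holds for every creation step, so a step with a larger correction contributes a factor of at most one. Exact unitarity on all $n$ qubits therefore requires $\|C_i-C^H\|\ge1$ at every step, and the swap model attains this value. The nearest such model lies at distance exactly $1$ from the Hawking model, compared with $\sqrt2$ for the endpoint in [7].

## 7. Conclusion

Corrections to Hawking pair creation change the entanglement at second order in their size, with no logarithmic enhancement. For qubits, the entropy cannot turn over unless some state of the hole excites the pair with probability about $30\%$. A probability of $32\%$ suffices for asymptotically unitary evaporation of ordinary matter.

The difference from the Fano value of $18.9\%$ has a physical origin. The model of Section 3.1 reaches that value by giving some states of the hole a horizon that is certainly excited. If smoothness must survive every measurement on the early radiation, a larger correction is needed.

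Our results share the assumptions of [3, 7]. Pair creation does not act on radiation that has already left, and the partner $b$ is a degree of freedom distinct from that radiation. Proposals that give up these assumptions are not constrained here. The models of Section 5 use arbitrary internal dynamics, and we do not derive them from gravity.

The exact function $k(p)$ for qubits with non-flat spectra remains open. It lies between $k_-$ and $k_+$, which fixes $\varepsilon_*$ to about three percent. The cloning model is not optimal in general for $d\ge3$, since (3.5) exceeds (3.4) at small $p$. Closing the remaining gap would require understanding how a hole can exploit a non-flat entanglement spectrum.
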